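# Every formal deformation comes from a central cocycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sharapov and Skvortsov showed that a central cocycle in a resolution of an $A_\infty$-algebra integrates to a formal deformation. We prove that every formal deformation arises in this way. For graded associative algebras, all minimal deformations already arise from resolutions that are ordinary dg algebras. We also prove the Dolgushev–Etingof conjecture that quantized symplectic orbifolds have unobstructed deformations. Together, these results extend the higher-spin deformations of Sharapov and Skvortsov from symplectic vector spaces to all smooth affine symplectic varieties.

## 1. Introduction

The ground field $k$ has characteristic zero.

### 1.1 The resolution method

Let $(W,m)$ be a flat $A_\infty$-algebra, meaning $m_0=0$. Following [SS1], a *resolution* of $W$ is a flat $A_\infty$-algebra $(V,m')$ with an additional *resolution degree* $q\ge0$ and a differential $d$, such that:

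- $m'$ preserves $q$, $d$ raises $q$ by one, and $[d,m']=0$;
- $H(V,d)$ is concentrated in $q=0$, where it is the subalgebra $(W,m)$.

We call the resolution *strict* if $m'=m'_2$, so that $V$ is a dg algebra.

A *central cocycle* is an element $\lambda\in V$ of degree 2 with $d\lambda=0$ and $[m',\lambda]=0$. Given central cocycles $\lambda_1,\dots,\lambda_\ell$, the sum $d+m'+\sum t_i\lambda_i$ is a curved $A_\infty$-structure. Homotopy transfer turns it into a deformation of $W$ over $k[[t]]=k[[t_1,\dots,t_\ell]]$ [SS1, §§4–5]. We say that the $\lambda_i$ *produce* this deformation, and any deformation equivalent to it.

### 1.2 Previous results

The main result of [SS1], and of [SS2] for ordinary algebras, is that representability by a central cocycle is sufficient for a Hochschild class to integrate. The resolutions given there yield the Moyal product, symplectic reflection algebras, and certain minimal deformations of quantum polynomial superalgebras [SS1, Theorem 6.1]. Among Poisson structures on affine space they reach only the constant ones.

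The later paper [SS3] avoids resolutions and builds higher-spin $A_\infty$-algebras from a given family of associative algebras.

In the converse direction, a deformation of an algebra gives a dg algebra map from a polynomial ring on degree 2 generators to its derived centre [BG]. Deformations of categories are related by Koszul duality to homotopy-coherent linear structures over such rings [Lu, §5.3], [Iw2]. These results suggested Theorems A and B below, but do not supply a nonnegatively graded resolution with strictly central elements.

Dolgushev and Etingof conjectured that quantized affine symplectic orbifolds have unobstructed deformations [DE, Conjecture 1]. This was known for the trivial group, for vector spaces [EG], and for cotangent bundles [Et]; see also [Vi]. Halbout and Tang [HT] obtained a partial result for $\mathbb Z/2$. To my knowledge the general case was open.

### 1.3 New results

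**Theorem A.** *Every deformation over $k[[t_1,\dots,t_\ell]]$, possibly curved, of any flat $A_\infty$-algebra $W$ is produced by central cocycles $\lambda_1,\dots,\lambda_\ell$ in a resolution of $W$.*

*In particular, finitely many classes in $HH^2(W)$ are jointly integrable if and only if they are represented by central cocycles in a single resolution.*

All the examples in [SS1] use strict resolutions, and the next theorem determines what these produce. Let $A$ be a unital graded associative algebra, and fix $w\in\mathbb N^\ell$, where $0\in\mathbb N$. Call a deformation $m+\sum_{\alpha\ne0}t^\alpha m^\alpha$ of $A$ *$w$-homogeneous* if $m^\alpha$ has arity $w\cdot\alpha+2$ for every $\alpha\in\mathbb N^\ell\setminus0$.

**Theorem B.** *A deformation of $A$ is produced by central cocycles of resolution degrees $w_i+2$ in a strict resolution if and only if it is equivalent to a $w$-homogeneous deformation. Moreover:*

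1. *Every associative deformation of $A$ is produced by central cocycles of resolution degree 2 in a strict resolution. This includes the Kontsevich quantization of any Poisson structure.*
2. *Every formal family of minimal $A_\infty$-structures whose product at $t=0$ is that of $A$ is obtained, up to $A_\infty$-isomorphism, by transfer from a strict resolution with curvature $\lambda+\sum t_i\lambda_i$. Here $\lambda$ and the $\lambda_i$ are central cocycles of resolution degrees 3 and 2, respectively.*

Part 2 covers all minimal deformations of all the quantum polynomial superalgebras of [SS1].

Theorems A and B construct the resolution from the deformation. The next two theorems provide new deformations.

Let $X$ be a connected smooth affine symplectic variety over $\mathbb C$, with a star product $\star$. Put
$$K=\mathbb C((\hbar)),\qquad \mathcal W_+=(\mathcal O(X)[[\hbar]],\star),\qquad \mathcal W=\mathcal W_+[\hbar^{-1}].$$
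As in [DE], cochains of such algebras are $\hbar$-adically continuous and chains are completed.

**Theorem C (Dolgushev–Etingof conjecture).** *Let a finite group $G$ act on $X$ preserving $\star$. Then $\mathcal W\rtimes G$ and $\mathcal W^G$ are unobstructed: the base of the miniversal deformation is the whole formal neighbourhood of $0$ in $HH^2$.*

By Theorem B, the entire miniversal family is therefore produced by one strict resolution.

Now let $\vartheta_1,\dots,\vartheta_r$ be commuting finite-order automorphisms of $X$ preserving $\star$. Let $\mathcal A$ be obtained from $\mathcal W$ by adjoining elements $\theta_a$ of degree 1, with
$$\theta_af=\vartheta_a(f)\theta_a,\qquad \theta_a\theta_b=\theta_b\theta_a,\qquad\theta_a^2=0 .$$
For linear $X$ and $\vartheta_a$, these are Moyal deformations of the superalgebras of [SS1, §6.3]. For $\mathbf n\in\mathbb N^r$ put $\vartheta^{-\mathbf n}=\prod_a\vartheta_a^{-n_a}$ and
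$$H_{\mathbf n}=\{c\in HH^2(\mathcal W,\mathcal W\vartheta^{-\mathbf n}) : \vartheta_ac=(-1)^{|\mathbf n|-n_a}c\ \text{ for all }a\}.$$
These spaces are explicit. By [DE], $HH^2(\mathcal W,\mathcal Wg)$ is $H^2(X,K)$ if $g=1$. Otherwise it has a basis indexed by the codimension 2 components of $X^g$.

**Theorem D.** *There are a resolution of $\mathcal A$ and a linear map from $\bigoplus_{\mathbf n}H_{\mathbf n}$ to its central cocycles, such that the induced map to $HH^2(\mathcal A)$ is injective. Any finitely many of these cocycles produce a continuous minimal $A_\infty$-deformation of $\mathcal A$. At first order, $H_{\mathbf n}$ contributes to $m_{|\mathbf n|+2}$.*

The algebra of four-dimensional higher spin theory [SS1, Example 6.2] corresponds to $X=\mathbb C^4$ with two linear involutions.

## 2. Conventions and a recognition lemma

Hochschild cochains are elements of $\prod_{n\ge0}\operatorname{Hom}(W[1]^{\otimes n},W[1])$, and $|f|$ denotes degree in this shifted grading. The word "degree", applied to an element of an algebra, refers to the unshifted grading.

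The brace $f\{g_1,\dots,g_n\}$ is the sum of all order-preserving insertions of the $g_i$ into distinct arguments of $f$, with Koszul signs. Thus $[f,g]=f\{g\}-(-1)^{|f||g|}g\{f\}$. An $A_\infty$-structure is a cochain with $|m|=1$ and $m\{m\}=0$. Two deformations are *equivalent* if they are related by an $A_\infty$-isomorphism congruent to the identity modulo $(t)$.

Let $\iota:W\to V$ be a resolution with central cocycles $\lambda_i$. Choose a contraction $(\iota,p,h)$ of $(V,d)$ onto $W$. We require that $h$ lower $q$ by one, and that
$$dh+hd=\iota p-1,\qquad p\iota=1,\qquad h^2=0,\quad h\iota=0,\quad ph=0.$$
Hats denote the standard extensions to tensor coalgebras [SS1, §5].

Let $\epsilon$ be the coderivation of $m'+\sum t_i\lambda_i$. Since $\hat h$ lowers the resolution degree, $\epsilon\hat h$ is locally nilpotent modulo each power of $(t)$. The perturbation lemma gives the transferred structure $m^\lambda$ and a chain map
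$$P=\hat p\sum_{n\ge0}(\epsilon\hat h)^n$$
from $\hat d+\epsilon$ to $\hat m^\lambda$. It satisfies $P\hat\iota=1$ and $P\hat h=0$.

As in [GLS], $P$ is a coalgebra map, even when there is curvature. Indeed, $\Delta P$ and $(P\otimes P)\Delta$ agree on the image of $\hat\iota$. Both vanish on the images of $\hat h$ and $(\hat d+\epsilon)\hat h$, and these three images span.

**Lemma 1.** *Let $m^t$ be a deformation of $W$. Suppose there is an $A_\infty$-morphism*
$$F:(W[[t]],m^t)\to\Big(V[[t]],\ d+m'+\sum t_i\lambda_i\Big)$$
*congruent to $\iota$ modulo $(t)$. Then the $\lambda_i$ produce $m^t$.*

*Proof.* The composite $PF$ is a morphism from $m^t$ to $m^\lambda$, congruent to the identity modulo $(t)$. ∎

Filtering by arity shows that $\iota$ induces a quasi-isomorphism $C^\bullet(W,W)\to C^\bullet(W,V)$. Under it, the first-order class of $m^\lambda$ in the direction $t_i$ corresponds to the class of the arity zero cochain $\lambda_i$.

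## 3. Proof of Theorem A

We use a multiparameter form of the flow in [SS3, (2.21)]. The additional point is the last identity of Lemma 2: twisting the resulting structure translates the deformation parameters.

Write the given deformation as $m^x$, with parameters $x_1,\dots,x_\ell$ and $\partial_i=\partial/\partial x_i$. Adjoin a strict unit $e$ to obtain $W_+=W\oplus ke$. Our sign convention is
$$m_2(e,v)=v,\qquad m_2(v,e)=(-1)^{|v|+1}v.$$

Let $\Lambda$ be the exterior algebra on generators $\eta_1,\dots,\eta_\ell$ of degree 1. Put $E=\Lambda\otimes W_+$ and $D_i=\partial/\partial\eta_i$. We abbreviate $\eta_j\otimes e$ to $\eta_j$, so that $|\eta_j|=0$ and $D_i\eta_j=\delta_{ij}e$.

Let $M^{(0)}$ be the $\Lambda$-multilinear extension of $m^x$ to $E$. Then
$$M^{(0)}\{M^{(0)}\}=0,\qquad [M^{(0)},D_j]=0,\qquad M^{(0)}\{\eta_j\}=0.\tag{1}$$
Define $M=\sum_n s^nM^{(n)}$ recursively by
$$\partial_sM=\sum_iM\{D_i,\partial_iM\}.\tag{2}$$
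Induction on $n\geq1$ gives three properties.

- **(a)** $M^{(n)}$ lowers the degree in $\eta$ by $n$.
- **(b)** $M^{(n)}$ takes values in $\Lambda\otimes W$. This holds because $\partial_iM^{(0)}$ does, and $\Lambda\otimes W$ is an ideal for $M^{(0)}$.
- **(c)** $M^{(n)}$ vanishes if an argument is $e$. In (2), such an argument enters $D_i$, or $\partial_iM$, or an outer operation of arity at least 3. Each case gives zero.

By (c), $M\{e,f\}=f$ for every cochain $f$.

**Lemma 2.** *We have $[M,D_j]=0$, $M\{M\}=0$, and $M\{\eta_j\}=s\,\partial_jM$.*

*Proof.* Let $g$ and $g'$ be odd cochains. Expanding $f\{g,g'\}\{u\}$ and $f\{u\}\{g,g'\}$ and subtracting gives
$$f\{g,g'\}\{u\}+f\{u\{g,g'\}\}=f\{u\}\{g,g'\}+(-1)^{|u|}f\{[g,u],g'\}+f\{g,[g',u]\}.\tag{3}$$
Introduce the linear operator
$$\mathcal L(f)=\sum_i\big(f\{D_i,\partial_iM\}+M\{D_i,\partial_if\}\big).$$
Apply (3) with $f=M$, $g=D_i$, $g'=\partial_iM$, and in turn $u=D_j,\ M,\ \eta_j$.

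In the first case, use $[D_i,D_j]=0$. Since $D_j$ is unary, we also have $D_j\{g,g'\}=0$ and $D_j\{M\{g,g'\}\}=D_j\{M\}\{g,g'\}$. The three results are
$$\begin{aligned}
\partial_s[M,D_j]&=\mathcal L([M,D_j]),\\
\partial_s(M\{M\})&=\mathcal L(M\{M\})-\sum_iM\{[M,D_i],\partial_iM\},\\
\partial_s(M\{\eta_j\})&=\mathcal L(M\{\eta_j\})+M\{e,\partial_jM\}.
\end{aligned}$$
Differentiating (2) in $x_j$ also gives
$$\partial_s(s\,\partial_jM)=\mathcal L(s\,\partial_jM)+\partial_jM.$$
Hence $[M,D_j]$, then $M\{M\}$, and finally $M\{\eta_j\}-s\,\partial_jM$ each solve $\partial_sf=\mathcal L(f)$. They vanish at $s=0$ by (1), so they vanish identically. ∎

By (a), $M$ is polynomial in $s$ in each arity. **Set $s=1$**, and write $M(x)$ for the result. By (a) again, $M(x)$ restricts to $m^x$ on $W$.

Let $\beta_1,\dots,\beta_\ell$ have degree 2 and resolution degree 1. On $k[\beta]\otimes E$ define
$$m'=M(0)\ \text{ extended $k[\beta]$-multilinearly},\qquad d=-\sum_i\beta_iD_i,\qquad \lambda_i=\beta_ie .$$
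Let $V$ be the sum of $k[\beta]\otimes\Lambda\otimes W$ and $I\otimes e$, where $I$ is the augmentation ideal of $k[\beta]\otimes\Lambda$.

The space $V$ is stable under $d$, and under $m'$ by (b). The structure $m'$ is flat by (a) and commutes with $d$ by Lemma 2. The Koszul complex $(k[\beta]\otimes\Lambda,d)$ has cohomology $k$. So $V$ is a resolution of $W$. The $\lambda_i$ are central cocycles because $e$ is a strict unit.

Put $a=\sum_jt_j\eta_j$. The twist of a cochain $f$ by $a$ is
$$f^a=\sum_{n\ge0}f\{\underbrace{a,\dots,a}_n\}=\sum_{n\ge0}\frac1{n!}\,f\underbrace{\{a\}\cdots\{a\}}_n .$$
Lemma 2 and Taylor's formula give $M(x)^a=M(x+t)$. Since $da=-\sum t_i\lambda_i$, we obtain
$$\Big(d+m'+\sum t_i\lambda_i\Big)^a=d+M(t).$$
The right side restricts to $m^t$ on $W$. This says exactly that $F_0=a$, $F_1=\iota$, $F_{\ge2}=0$ is a morphism as in Lemma 1. Theorem A follows. ∎

## 4. Proof of Theorem B

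### 4.1 Necessity

For a strict resolution, the transferred structure is a sum over binary trees. Consider a tree with $n$ inputs and $\alpha_i$ leaves labelled $\lambda_i$. It has one $h$ at each labelled leaf and one on each of its $n+|\alpha|-2$ internal edges.

The output has resolution degree zero only if
$$\sum_i\alpha_i(w_i+2)=n+2|\alpha|-2,$$
that is, $n=w\cdot\alpha+2$.

### 4.2 Construction of the resolution

Let $m^t$ be $w$-homogeneous. The normalized cochains, those vanishing when an argument is $1$, form a dg Lie subalgebra whose inclusion is a quasi-isomorphism preserving arity. After a homogeneous equivalence we may therefore assume that all $m^\alpha$ are normalized.

Let $b^t=\sum t^\alpha b^\alpha$ be the coderivation of $m^t$. Let $B$ be a dg algebra containing $A$, with central cocycles $\beta_i$. The convolution algebra $\operatorname{Hom}(T(A[1]),B)[[t]]$ has differential
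$$\partial_t\varphi=d\varphi-(-1)^{\deg\varphi}\varphi\, b^t.$$
With a suitable choice of the signs of the $\beta_i$, a morphism as in Lemma 1 is an element $\tau=\iota+\sum_{\alpha\neq0}t^\alpha y_\alpha$ of degree 1 satisfying
$$\Theta(\tau):=\partial_t\tau+\tau^2+\sum_i t_i\beta_i=0.\tag{4}$$

Let $\delta$ be the Hochschild differential of $A$ with coefficients in $B$; it anticommutes with $d$. The coefficient of $t^\alpha$ in (4) reads
$$(d+\delta)y_\alpha=O_\alpha:=-\beta_\alpha-\iota b^\alpha-\sum_{\substack{\alpha'+\alpha''=\alpha\\ \alpha',\alpha''\ne0}}\big(y_{\alpha'}b^{\alpha''}+y_{\alpha'}y_{\alpha''}\big).\tag{5}$$
Here $\beta_\alpha=\beta_i$ if $\alpha$ is the $i$th basis vector, and $\beta_\alpha=0$ otherwise.

We take the universal solution of (5) in nonnegative resolution degrees. Put $Z=k[\beta_1,\dots,\beta_\ell]$, where $\beta_i$ has degree 2 and resolution degree $w_i+2$. Choose a homogeneous basis $\{1\}\cup\mathfrak a$ of $A$, and put $N_\alpha=w\cdot\alpha+1$.

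Let $B$ be the $Z$-algebra generated by $A_Z=Z\otimes A$ and the symbols
$$y_{\alpha,j}(a_1,\dots,a_j),\qquad \alpha\ne0,\quad 0\le j\le N_\alpha,\quad a_i\in\mathfrak a .$$
Such a symbol has degree $1-j+\sum\deg a_i$ and resolution degree $N_\alpha-j$. We regard the symbols as the values of a normalized cochain $y_\alpha$ that vanishes in arities above $N_\alpha$. Then $O_\alpha$ is normalized and vanishes in arities above $N_\alpha+1$.

The relations and the differential are
$$\delta y_{\alpha,N_\alpha}=O_{\alpha,N_\alpha+1},\tag{6}$$
$$d|_{A_Z}=0,\qquad dy_{\alpha,j}=O_{\alpha,j}-\delta y_{\alpha,j-1}\quad(0\le j\le N_\alpha),\tag{7}$$
where $y_{\alpha,-1}=0$. By homogeneity, $O_{\alpha,j}$ has resolution degree $N_\alpha+1-j$. Thus (6) is homogeneous and $d$ raises the resolution degree by one.

**Lemma 3.** *These formulas define a dg algebra in which (4) holds.*

*Proof.* Let $B_{<n}$ be the algebra defined using only $|\alpha|<n$. Assume it is a dg algebra in which (5) holds for those $\alpha$. For the corresponding truncation of $\tau$,
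$$\Theta(\tau)\equiv-\sum_{|\alpha|=n}t^\alpha O_\alpha\pmod{(t)^{n+1}}.$$
The $\beta_i$ are closed and central, so the Bianchi identity $\partial_t\Theta+[\tau,\Theta]=0$ holds. It gives
$$(d+\delta)O_\alpha=0\quad\text{in }B_{<n},\qquad |\alpha|=n.\tag{8}$$

Dropping $\alpha$ from the notation, (7) and (8) yield
$$d(\delta y_N-O_{N+1})=-\delta O_N-dO_{N+1}=0,\qquad d^2y_j=dO_j+\delta O_{j-1}=0.$$
So $d$ preserves the new relations and squares to zero. Finally, (6) and (7) together are (5). ∎

It remains to show that $B$ is a resolution.

### 4.3 A basis

Call $y_{\alpha,j}(\cdots)$ a *top letter* if $j=N_\alpha$. Call a word in $\mathfrak a$ and the $y$'s *reduced* if no letter of $\mathfrak a$ immediately follows a top letter or another letter of $\mathfrak a$.

**Lemma 4.** *The reduced words form a $Z$-basis of $B$.*

*Proof.* We apply Bergman's diamond lemma [Be]. The multiplication table of $A$ rewrites $aa'$. Relation (6) rewrites $y_{\alpha,N}(a_1,\dots,a_N)\,a$ as a combination of $a_1\,y_{\alpha,N}(a_2,\dots,a_N,a)$, single letters $y_{\alpha,N}(\cdots)$, and a value of $O_{\alpha,N+1}$.

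Let $\nu$ be the additive weight on words with $\nu(y_{\alpha,j})=|\alpha|^2$ and $\nu(\mathfrak a)=0$. Declare $u<v$ in either of two cases:

- $\nu(u)<\nu(v)$;
- $u$ and $v$ have the same sequence of labels $(\alpha,j)$, and the lengths of the possibly empty $\mathfrak a$-blocks of $u$, read from the right, are lexicographically smaller than those of $v$.

This order is compatible with concatenation and has no infinite descending chains. Both rules decrease it, since all words in $O_\alpha$ have weight below $|\alpha|^2$.

There are two types of ambiguity. The ambiguity $aa'a''$ resolves by associativity.

For $v=y_{\alpha,N}(a_1,\dots,a_N)\,a\,a'$, we use induction on $|\alpha|$. Put $R=\delta y_{\alpha,N}-O_{\alpha,N+1}$. Modulo the relations of $A$, we have $\delta R=-\delta O_{\alpha,N+1}$. Evaluate this identity on $(a_1,\dots,a_N,a,a')$. It expresses the difference of the two reductions of $v$ as a sum of:

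- multiples of relations whose leading words have one $y$-letter, labelled $(\alpha,N)$, followed by at most one letter of $\mathfrak a$;
- a value of $\pm\delta O_{\alpha,N+1}$.

The leading words of the first kind are smaller than $v$. The last term has weight below $|\alpha|^2$ and vanishes in $B_{<|\alpha|}$ by (8), so by induction it reduces to zero. Hence the ambiguity is resolvable relative to the order, and the diamond lemma applies. ∎

### 4.4 Acyclicity

**Lemma 5.** *The inclusion $A\to B$ is a quasi-isomorphism.*

*Proof.* First filter $B$ increasingly, giving $y_{\alpha,j}$ weight $|\alpha|$, each $\beta_i$ weight 1, and $A$ weight 0. In (5), exactly the terms containing some $b^\gamma$ with $\gamma\ne0$ have lower weight.

By Lemma 4, the associated graded dg algebra is the algebra $B^{\rm triv}$ constructed from the trivial deformation. The filtration is exhaustive and bounded below, so it suffices to treat $B^{\rm triv}$.

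Let $C=Z\langle\zeta_\alpha:\alpha\ne0\rangle$ be free on generators of degree 1. Define its differential by
$$d\zeta=-\zeta^2-\sum_i t_i\beta_i,\qquad \zeta=\sum_\alpha t^\alpha\zeta_\alpha .$$
Then $\tau=\iota+\zeta$ solves (4) in $A\otimes C$ for the trivial deformation. We get a dg algebra map
$$\phi:B^{\rm triv}\to A\otimes C,\qquad y_{\alpha,0}\mapsto\zeta_\alpha,\qquad y_{\alpha,j}\mapsto0\quad(j>0).$$

Filter both sides by $\nu$, with $\nu(\zeta_\alpha)=|\alpha|^2$ and $\nu(Z)=0$. All of $O_\alpha$ now has lower weight. By Lemma 4, $\operatorname{gr}\phi$ is the map
$$T_{A_Z}\Big(\bigoplus_\alpha P_\alpha\Big)\to T_{A_Z}\Big(\bigoplus_\alpha A_Z\zeta_\alpha\Big),$$
where $P_\alpha$ is the dg bimodule defined by (6) and (7) with $O_\alpha=0$.

Up to a shift, $P_\alpha$ is the normalized bar resolution of $A_Z$ over $Z$, modulo the terms of length greater than $N_\alpha$ and their boundaries. So the augmentation $P_\alpha\to A_Z\zeta_\alpha$ is a quasi-isomorphism.

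Each term of $P_\alpha$ is a free left $A_Z$-module; the last has the top letters as a basis. The augmentation is therefore a homotopy equivalence of left modules. Replacing tensor factors one at a time from the right shows that $\operatorname{gr}\phi$ is a quasi-isomorphism. Hence so is $\phi$.

It remains to show that $H(C)=k$. The complex $C$ is $\mathbb N^\ell$-graded with finite-dimensional pieces. Filter it by powers of $(\beta)$. The quotient $C/(\beta)$ is the cobar complex computing $\operatorname{Ext}_{k[t]}(k,k)$. This is the exterior algebra on the classes $\zeta_i$ indexed by the basis vectors. The next differential is the derivation $\zeta_i\mapsto-\beta_i$ of $Z\otimes\Lambda(\zeta_1,\dots,\zeta_\ell)$. That is the Koszul complex, whose cohomology is $k$. ∎

Thus $B$ is a strict resolution of $A$. By Lemmas 1 and 3, its central cocycles $\beta_i$ produce $m^t$. This proves the main assertion of Theorem B, and part 1 is the case $w=0$.

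For part 2, apply the main assertion to $\sum_{n\geq2}s^{n-2}m_n^t$. This family is homogeneous when $s$ has weight 1 and the $t_i$ have weight 0. By counting resolution degrees, the coefficient of $s^j$ has arity $j+2$ in the transferred structure and arity $j+1$ in the equivalence. We may therefore set $s=1$. ∎

## 5. Proof of Theorem C

Put $\dim X=2n$, and
$$Q_0=\mathcal O(X)\rtimes G,\qquad Q_+=\mathcal W_+\rtimes G,\qquad Q=Q_+[\hbar^{-1}].$$
We use normalized complexes. Concretely, with $\bar Q_0=Q_0/\mathbb C$,
$$C_j(Q)=(Q_0\otimes\bar Q_0^{\otimes j})((\hbar)),\qquad C^j(Q)=\operatorname{Hom}(\bar Q_0^{\otimes j},Q_0)((\hbar)).$$
For $Q_+$, replace $((\hbar))$ by $[[\hbar]]$. Write $HH_*=\bigoplus_jHH_j$ and $HP_*=HP_0\oplus HP_1$.

The key observation is that the Hodge-to-de Rham spectral sequence of $Q$ degenerates, although $Q$ is not proper. After that, the argument follows the Bogomolov–Tian–Todorov pattern, using Deligne's dimension count and the $T^1$-lifting of Ran and Kawamata. Noncommutative versions appear in [TV] and [Iw1]. We give the details because $Q$ is a topological algebra.

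We use four known facts.

**(F1)** By [DE, Propositions 3 and 4],
$$HH_j(Q)\cong\Big(\bigoplus_{g\in G}\bigoplus_{Y}H^{\dim Y-j}(Y,K)\Big)^G,$$
where $Y$ runs over the components of $X^g$. Faithfulness is not needed, since $HH_*(\mathcal W,\mathcal Wg)$ depends only on how $g$ acts. Put $N=\dim_KHH_*(Q)<\infty$.

**(F2)** We have $HH_j(Q_0)=(\bigoplus_g\Omega^j(X^g))^G$ and $HP_*(Q_0)=(\bigoplus_gH^*(X^g,\mathbb C))^G$ [GJ], [Ba]. In particular, $HH_j(Q_0)=0$ for $j>2n$, and $\dim_{\mathbb C}HP_*(Q_0)=N$.

**(F3)** Cap product with the Liouville class $\omega^n$ is an isomorphism $HH^j(Q_0)\to HH_{2n-j}(Q_0)$. This is Van den Bergh duality [VdB] for $\mathcal O(X)$ with coefficients in $Q_0$, followed by taking $G$-invariants.

**(F4)** For a normalized Hochschild cocycle $\varphi$, the Cartan formula
$$[\mathsf b+u\mathsf B,\ i_\varphi+uS_\varphi]=uL_\varphi$$
holds on the periodic cyclic complex $CP$ [Ge], [TV, §4.4]. The operators are given by universal multilinear formulas, so the identity extends to completed chains.

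### Step 1. Periodic complexes are constant in families

Let $\mu_t$ be a unital deformation of a product modulo $t^{r+1}$. Then $\varphi=\partial_t\mu_t$ is a cocycle modulo $t^r$, and $[\partial_t,\mathsf b+u\mathsf B]=L_\varphi$. By (F4), Getzler's connection
$$\nabla=\partial_t+u^{-1}i_\varphi+S_\varphi$$
is a chain map from $CP$ modulo $t^{r+1}$ to $CP$ modulo $t^r$.

In characteristic zero, each chain at $t=0$ extends uniquely to an element of the subcomplex $\ker\nabla$. Extend this map linearly in $t$. It is the identity modulo $t$, so it identifies the deformed periodic complex with the constant one. The same argument works over formal power series.

### Step 2. We have $\dim_KHP_*(Q)=N$

Apply Step 1 with parameter $\hbar$. It gives $HP_*(Q_+)\cong HP_*(Q_0)[[\hbar]]$, which is free of rank $N$.

By (F2) and $\hbar$-adic completeness, $HH_j(Q_+)=0$ for $j>2n$. The same then holds for $Q$. Consequently $HP_j\cong HC_j$ for $j>2n$, for both algebras.

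Each term of the cyclic complex is a finite sum of Hochschild chain groups, so $HC_j(Q)=HC_j(Q_+)[\hbar^{-1}]$. The claim follows.

### Step 3. Hochschild homology classes lift

Let $Q_{(r)}$ be a unital deformation of $Q$ over $K[t]/(t^{r+1})$, with reduction $Q_{(r-1)}$. Take all complexes relative to the base ring. There is an exact sequence
$$0\to C_*(Q)\xrightarrow{\,t^r\,}C_*(Q_{(r)})\to C_*(Q_{(r-1)})\to0 .$$
By induction, $\dim_KHH_*(Q_{(r)})\le(r+1)N$, and this homology vanishes above degree $2n$.

The spectral sequence from Hochschild to cyclic homology gives $\dim HP_*\le\dim HH_*$. Hence Steps 1 and 2 imply
$$(r+1)N=\dim HP_*(Q_{(r)})\le\dim HH_*(Q_{(r)})\le N+\dim HH_*(Q_{(r-1)})\le(r+1)N .$$
Equality holds throughout, so all connecting homomorphisms vanish. Thus $HH_*(Q_{(r)})\to HH_*(Q_{(r-1)})$ is surjective.

### Step 4. A fundamental class

By (F1) for the trivial group, there is a cycle $v\in C_{2n}(\mathcal W_+)$ that is not a boundary. If its reduction modulo $\hbar$ is a boundary, subtract a boundary from $v$ and divide by $\hbar$. This process stops, since otherwise $v$ would be a boundary by completeness.

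We may therefore assume that $v$ reduces to a nonzero class $f\omega^n\in\Omega^{2n}(X)$. The coefficient of $\hbar$ in $\mathsf bv=0$ says that the Koszul–Brylinski differential kills $f\omega^n$ [Br]. That differential sends $f\omega^n$ to a nonzero constant times $df\wedge\omega^{n-1}$. So $f$ is a nonzero constant.

Regard $v$ as a cycle of $Q_+$. By (F3), cap product with $v$ is a quasi-isomorphism modulo $\hbar$. By completeness it is a quasi-isomorphism for $Q_+$, and hence for $Q$.

### Step 5. Every deformation extends

By Step 3, $v$ lifts to a cycle for $Q_{(r)}$. Filtering by powers of $t$ shows that cap product with this lift is an isomorphism
$$HH^j(Q_{(r)})\cong HH_{2n-j}(Q_{(r)}).$$
It is compatible with reduction to $Q_{(r-1)}$. By Step 3, every class in $HH^2(Q_{(r-1)})$ lifts. Since coboundaries lift, every 2-cocycle lifts.

Let $\mu$ be the product of $Q_{(r)}$, with $r\ge1$. Lift the cocycle $\partial_t\mu$ of $Q_{(r-1)}$ to a cocycle $\varphi$ of $Q_{(r)}$, and put
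$$\tilde\mu=\mu|_{t=0}+\int_0^t\varphi\,dt\pmod{t^{r+2}}.$$
Modulo $t^{r+1}$ we have $\tilde\mu\equiv\mu$ and $\partial_t[\tilde\mu,\tilde\mu]\equiv2[\mu,\varphi]\equiv0$. So $\tilde\mu$ is associative modulo $t^{r+2}$. Therefore every class in $HH^2(Q)$ is tangent to a deformation over $K[[t]]$.

### Step 6. Conclusion

The space $HH^2(Q)$ is finite-dimensional. The miniversal base is the zero scheme of the formal Kuranishi map $\kappa:HH^2(Q)\to HH^3(Q)$, obtained by splitting the cochain complex [Ma].

By Step 5, every vector is tangent to a formal curve on which $\kappa$ vanishes. If $\kappa$ were nonzero, its lowest nonzero homogeneous part would thus vanish at every vector. This is impossible over an infinite field, so $\kappa=0$.

For $\mathcal W^G$ we may assume that the action is faithful. The idempotent $\mathbf e=|G|^{-1}\sum g$ then gives a Morita equivalence between $Q$ and $\mathbf eQ\mathbf e=\mathcal W^G$ [DE, §2]. Lift $\mathbf e$ to the miniversal family and take the corresponding corner algebra. On tangent spaces this induces the Morita isomorphism of $HH^2$. So $\mathcal W^G$ is unobstructed too. ∎

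## 6. Proof of Theorem D

**An orbifold algebra.** Choose an even $L$ with $\vartheta_a^L=1$ for all $a$. Put $\Gamma=(\mathbb Z/L)^r$, with standard generators $\varepsilon_a$. Let $G$ be the central extension of $\Gamma$ generated by $g_1,\dots,g_r$ and a central element $z$, with
$$z^2=g_a^L=1,\qquad g_ag_b=zg_bg_a\quad(a\ne b).$$
Let $g_a$ act on $X$ by $\vartheta_a$, and let $z$ act trivially.

The algebra $Q=(\mathcal W\rtimes G)/(z+1)$ is a direct factor of $\mathcal W\rtimes G$, so it is unobstructed by Theorem C. It is $\Gamma$-graded, with $g_a$ in $\Gamma$-degree $\varepsilon_a$.

We have $HH^2(Q)=HH^2(\mathcal W,Q)^G$ [DE, Proposition 3]. Conjugation by $g_a$ multiplies $\prod_bg_b^{-n_b}$ by $(-1)^{|\mathbf n|-n_a}$. So the part of $HH^2(Q)$ of $\Gamma$-degree $-\mathbf n$ is $H_{\mathbf n}$.

Choose a homogeneous basis $c_i$ of $HH^2(Q)$, of $\Gamma$-degrees $\gamma_i$. Using a graded splitting in Step 6 makes the miniversal family $\Gamma$-graded. Apply §3 to this family, giving $\eta_i$ and $\beta_i$ the $\Gamma$-degree $\gamma_i$. We obtain a $\Gamma$-graded resolution $V$ of $Q$, with central cocycles $\lambda_i$ representing $c_i$.

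**The resolution of $\mathcal A$.** Let $\Xi$ be the exterior algebra on $\xi_1,\dots,\xi_r$, where $\xi_a$ has degree 1 and $\Gamma$-degree $-\varepsilon_a$. The map $\theta_a\mapsto g_a\otimes\xi_a$ identifies $\mathcal A$ with the $\Gamma$-degree zero part of $Q\otimes\Xi$.

We resolve $\Xi$ as in [SS1, §6.3]. Adjoin mutually anticommuting elements $\pi_a$ of degree $-1$, with $[\pi_a,\xi_b]=\delta_{ab}$. Also adjoin central elements $\rho_a$ of degree 0 and resolution degree 1. Give both $\pi_a$ and $\rho_a$ the $\Gamma$-degree $\varepsilon_a$.

Call the resulting algebra $\Omega$, and put $d=\sum_a\rho_a[\xi_a,-]$, so that $d\pi_a=\rho_a$. As a complex, $\Omega$ is $\Xi$ tensored with a Koszul complex, so it resolves $\Xi$.

It follows that $V\otimes\Omega$ resolves $Q\otimes\Xi$, and that its $\Gamma$-degree zero part resolves $\mathcal A$. This part contains the central cocycles
$$\lambda_i\otimes\rho^{\mathbf n},\qquad \gamma_i+\mathbf n=0\ \text{in }\Gamma.$$
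They are indexed by a basis of $\bigoplus_{\mathbf n}H_{\mathbf n}$.

**Continuity and minimality.** Use the standard contractions of the Koszul factors, which act as the identity on $Q$. Each coefficient of a transferred operation is then a finite sum of composites of continuous maps.

Give $\xi_a$ weight 1, give $\pi_a$ and $\rho_a$ weight $-1$, and give $V$ weight 0. The operations and the contraction preserve weight, and on $\mathcal A$ weight equals degree. A transferred term containing cocycles with exponents $\mathbf n^1,\dots,\mathbf n^j$ therefore has degree $-\sum_l|\mathbf n^l|$. Its arity is $2+\sum_l|\mathbf n^l|$. This proves minimality and the statement about first-order terms.

**Independence.** In $C^\bullet(Q,V)$, the cocycle $\lambda_i$ is cohomologous to $c_i$. Extend this relation $\Xi$-multilinearly and multiply by $\rho^{\mathbf n}$. Then $\lambda_i\rho^{\mathbf n}$ is cohomologous to $c_i\rho^{\mathbf n}$.

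The latter lies in $C^\bullet(Q\otimes\Xi,Q\otimes\Omega)$, which is a dg algebra under cup product. There the coboundary of $\pi_a$ is $\rho_a\pm\partial/\partial\xi_a$. So the class in $HH^2(\mathcal A)$ produced by $\lambda_i\otimes\rho^{\mathbf n}$ is, up to sign, the restriction of
$$c_i\cup\prod_a(\partial/\partial\xi_a)^{\cup n_a}\ \in\ HH^2(Q\otimes\Xi).\tag{9}$$

The monomials in the $\partial/\partial\xi_a$ are independent in $HH^\bullet(\Xi)$, since they map to a basis of $\operatorname{Ext}_\Xi(K,K)$. As $\Xi$ is finite-dimensional, the Künneth isomorphism applies in each arity. Hence the classes (9) are independent.

Finally, $Q\otimes\Xi=(\mathcal A\rtimes G)/(z+1)$. Restriction and averaging therefore identify the $\Gamma$-degree zero part of $HH^\bullet(Q\otimes\Xi)$ with $HH^\bullet(\mathcal A)^G$.

This isomorphism and the Künneth isomorphism are both valid for continuous cochains. Each is induced by a map of complete, torsion-free $\mathbb C[[\hbar]]$-complexes that is a quasi-isomorphism modulo $\hbar$. So the restrictions of the classes (9) remain independent. ∎
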